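\documentclass[aps,prb,12pt,tightenlines,notitlepage]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{hyperref}
\newcommand\css{\mathop{\mathtt{CSS}}}
\def\wgt{\mathop{\rm wgt}\nolimits}
\def\supp{\mathop{\rm supp}\nolimits}
\def\cS{\mathcal{S}}
\def\cN{\mathcal{N}}
\def\cG{\mathcal{G}}
\def\cF{\mathcal{F}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\cW{\mathcal{W}}
\newtheorem{statement}{Statement}
\newtheorem{construction}{Construction}

\begin{document}
\title{Defects with optimal capacity and distance in every quantum LDPC code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine how much quantum information a defect in a general
  quantum low-density parity-check (LDPC) code can carry.  In any such
  stabilizer code, an erasable set whose entanglement entropy
  $\Upsilon$ is at most a constant fraction of the code distance $d$
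  supports $\Theta(\Upsilon)$ additional logical qubits with distance
  $\Theta(\Upsilon)$, and only bounded-weight operators have to be
  measured.  Both parameters are optimal up to constant factors.  With
  single-qubit $X$ measurements alone, every CSS LDPC code admits
  $\Omega(d^{1/2})$ additional qubits with distance $\Omega(d^{1/2})$.
  We also identify the contribution of (generalized) topological
  entanglement entropy to the capacity of a defect.
\end{abstract}
\maketitle

\section{Introduction}
A surface code can be given new logical qubits after it has been
prepared.  One measures out a few patches of physical qubits, and the
resulting holes store information, with a distance set by their size
and separation\cite{DKLP,BMD}.  No extra physical qubits are needed, and
the information already encoded is preserved.

Geometric locality, however, severely limits the rate of such
codes\cite{BPT}.  General quantum LDPC codes avoid this limitation.
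Quantum hypergraph-product (qHP) codes\cite{TZ} have finite rates, and
asymptotically good codes\cite{PK,LZ} also have distances linear in the
block length $n$.  It is natural to ask which of these codes can host
defects, how many qubits a defect can hold, and how well they are
protected.

Most known answers use the structure of a particular family.  Krishna
and Poulin\cite{KP} defined punctures in qHP codes, Xu et al.\cite{Xu}
modify the classical factors of product codes, and Zeng and
Yu\cite{ZY} construct twist defects in bivariate bicycle codes.  Code
surgery\cite{Cohen,CI} applies to general codes, but it attaches
ancillary qubits in order to measure existing logical operators.

The closest earlier work is that of Lim, Shtengel, and
Pryadko\cite{LSP} (LSP).  They defined a defect in an arbitrary
stabilizer code by erasing a set $A$ of qubits, fixing the gauge, and
turning some heavy stabilizer generators into logical operators.  To our
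knowledge, theirs are the only distance bounds for such defects that are
not tied to a specific code family.  These bounds cover one added qubit
in a Calderbank-Shor-Steane (CSS) code\cite{CS,Steane}, and they need
assumptions on linear relations among the generators and on expansion.
The guaranteed $X$ distance is at most the radius of a ball in the Tanner
graph, so it is ${\cal O}(\log n)$ when that graph has logarithmic
diameter.  LSP left open the cases of several qubits and of non-CSS
codes.  They also asked whether the generalized topological entanglement
entropy (TEE) of a defect can be proportional to its size, and whether
the generator weights can then have a large gap.

The goal of this work is to remove these restrictions and to find the
optimal parameters.  We assume only that generator weights and qubit
degrees are bounded.  Let $\Upsilon$ be the entanglement entropy of an
arbitrary erasable set $A$.  When $\Upsilon$ lies between a constant and a
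constant fraction of the original distance $d$, we construct on $A$ a
defect with $\kappa$ additional qubits and distance $d'$, where
\begin{equation}
  \label{eq:main}
  \kappa=\Theta(\Upsilon),\qquad d'=\Theta(\Upsilon).
\end{equation}
We prove that neither order can be improved.  The idea is to impose a
good LDPC code on the gauge qubits created by the erasure.  We then turn
to the more restrictive setting of the bounds in Ref.~\onlinecite{LSP},
where the gauge is fixed by measuring $A$ in the $X$ basis.  A different
argument shows that every CSS LDPC code has such a defect with $\kappa$
and $d'$ both $\Omega(d^{1/2})$.

These results also clarify the role of TEE\cite{KitaevPreskill,LevinWen}.
We define a version $\gamma_t$ of the LSP parameter $\gamma$ that does
not depend on the choice of generators.  For a target distance
$t\ll\Upsilon$, the capacity of a defect is $\Upsilon+\gamma_t$ to
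leading order.  The LSP inequality $\kappa\le\gamma$ is thus a property of
$X$-basis gauge fixing, and it fails for other gauges even in the toric
code.

\section{General defect codes}
\label{sec:defect}
Let $V=\{1,\ldots,n\}$ be the set of qubits.  We ignore phases and write
Pauli operators additively, as binary vectors.  The symplectic product
$\langle e,f\rangle$ is $0$ if $e$ and $f$ commute and $1$ otherwise.
The weight $\wgt(e)$ is the number of qubits in the support of $e$.  An
$[[n,k,d]]$ code has an Abelian stabilizer group $\cS$ of dimension
$n-k$ and the normalizer $\cN=\cS^\perp$.  Elements of $\cN\setminus\cS$
are the logical operators, and $d$ is their minimum weight.  Throughout,
$k\ge1$ and $d\ge2$.

For $U\subseteq V$, let $e[U]$ be the restriction of $e$ to $U$, extended
by zeros when needed.  A space $\cW$ can be \emph{punctured} to $U$, which
gives $\cW[U]=\{e[U]:e\in\cW\}$, or \emph{shortened} to $U$, which gives the
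subspace $\cW_U$ of vectors supported in $U$.  The two operations are
dual\cite{MS}: among the vectors on $U$,
\begin{equation}
  \label{eq:duality}
  (\cW[U])^\perp=(\cW^\perp)_U,\qquad (\cW_U)^\perp=\cW^\perp[U].
\end{equation}
We use the same notation for binary linear codes.  The code $\css(P,Q)$
has the $X$-type stabilizers $\cC_P$ and the $Z$-type stabilizers $\cC_Q$,
the row spaces of binary matrices with $PQ^T=0$.

A code is \emph{$(w,\ell)$-bounded} if $\cS$ has a set of generators,
called \emph{checks}, of weight at most $w$, with at most $\ell$ checks
acting on each qubit.  The checks may be linearly dependent.  For a CSS
code they are the rows of $P$ and $Q$.  Set $\Delta=w\ell$.  Two qubits
are adjacent if they share a check, and two checks are adjacent if they
share a qubit.  Both graphs have degrees below $\Delta$, so a ball of
radius $\rho$ has at most $\Delta^\rho$ vertices.  From now on the
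original code is $(w,\ell)$-bounded, and constants in asymptotic notation
depend only on $w$ and $\ell$.

A set $A$ is \emph{erasable} if it supports no logical operator, that is,
$\cN_A=\cS_A$.  Let $B=V\setminus A$.  Removing $A$ leaves a subsystem
code\cite{Poulin} with $k$ logical qubits, whose gauge group $\cG=\cS[B]$
has the center $\cS_B$.  Its number of gauge qubits,
\begin{equation}
  \label{eq:entropy}
  \Upsilon\equiv\Upsilon(A)={1\over2}(\dim\cG-\dim\cS_B)
  ={1\over2}(\dim\cS-\dim\cS_A-\dim\cS_B)\le|A|,
\end{equation}
is the entanglement entropy of $A$ in any code state\cite{Fattal,LSP}.
Its distance is
\begin{equation}
  \label{eq:delta}
  \delta\equiv\delta(A)=\min_{L\in\cN\setminus\cS}\wgt(L[B]),\qquad
  d-|A|\le\delta\le d.
\end{equation}

The entropy controls the effective size of the boundary of $A$.  Call a
check $g$ \emph{active} if $g[B]$ anticommutes with $h[B]$ for some check
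$h$.  Let $\partial\subseteq B$ be the union of the supports of $g[B]$
over all active checks.  One has the following (proofs are collected in
Appendix~\ref{sec:proofs}):
\begin{statement}
  \label{th:boundary}
  Let $A$ be erasable.  {\rm(\textbf{a})} There is a set $J\subseteq B$
  with $|J|\le2w\Upsilon$ such that any logical operator $L$ is
  equivalent to the sum of $L[B]$ and a vector supported in $J$.  In
  particular, $\delta\ge d-2w\Upsilon$.  {\rm(\textbf{b})} The number of
  active checks lies between $2\Upsilon$ and $2\Delta\Upsilon$.  In
  particular, $|\partial|\le2w\Delta\Upsilon$.
\end{statement}
Part (\textbf{a}) refines the cleaning lemma\cite{BT}.  It is not new:
the same argument is used by Shao et al.\cite{Shao} to bound Schmidt
ranks in terms of the code distance.

The defects we study are those of Ref.~\onlinecite{LSP}, with gauge
fixing understood in its usual generality:
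\begin{construction}
  \label{constr:defect}
  Choose {\rm(\textbf{i})} an erasable set $A$, {\rm(\textbf{ii})} a
  maximal Abelian subgroup $\cF\subseteq\cG$, and {\rm(\textbf{iii})} a
  subgroup $\cS'\subseteq\cF$ of codimension $\kappa$.  The defect code
  is the code on $B$ with the stabilizer group $\cS'$.
\end{construction}
Here $\cS_B\subseteq\cF$ and $\dim\cF=\dim\cS_B+\Upsilon=|B|-k$, so the
defect code encodes $k'=k+\kappa$ qubits.  The original logical operators
can be chosen in $\cN_B$.  They commute with $\cG$, and are not disturbed
when $\cF$ is measured.  For a CSS code, measuring $A$ in the $X$ basis
gives the group $\cF_X$ with the $X$ part $\cC_P[B]$ and the $Z$ part
$(\cC_Q)_B$.  We call the case $\cF=\cF_X$ an \emph{$X$-basis defect}.

As in Ref.~\onlinecite{LSP}, the interesting defect codes are those with
the distance $d'>w$.  They obey a simple constraint.
\begin{statement}
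  \label{th:upper}
  Any defect code with $\kappa\ge1$ and $d'>w$ satisfies
  \begin{equation}
    \label{eq:upper}
    \kappa\le2\Delta\Upsilon,\qquad d'\le2w\Delta\Upsilon.
  \end{equation}
\end{statement}

\section{Distance bounds for defects with many qubits}
We first show that both bounds (\ref{eq:upper}) can be reached together,
up to constant factors.  We then restrict the gauge fixing to
single-qubit measurements.

\subsection{Defect on an arbitrary erasable set}
The gauge qubits of the erasure code need not come with a canonical basis
of small weight.  However, since $\cG$ has sparse generators, a constant
fraction of them can be represented by anticommuting pairs of punctured
checks, with different pairs on disjoint sets of qubits.  An error on one
physical qubit affects at most one such pair.  The pairs can therefore
serve as the physical qubits of an auxiliary code, as in code
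concatenation.
\begin{statement}
  \label{th:main}
  Let $A$ be erasable.  Take any $(w_0,\ell_0)$-bounded $[[m,\kappa,d_0]]$
  code with $m\le\Upsilon/\Delta^2$.  Then there is a defect code on $A$
  with $\kappa$ additional qubits and
  \begin{equation}
    \label{eq:main-distance}
    d'\ge\min(d_0,\delta)\ge\min(d_0,\,d-2w\Upsilon).
  \end{equation}
  It is a gauge-fixed version of a subsystem code with $k+\kappa$ logical
  qubits and the same distance bound.  The gauge generators of this
  subsystem code have weights at most $w'=\max(2ww_0,3w^2)$, and at most
  $\ell'=\ell_0+3\Delta$ of them act on each qubit.
\end{statement}
For the auxiliary code we take a quantum Tanner code\cite{LZ}.  These are
asymptotically good CSS LDPC codes built on the groups
$\mathrm{PSL}_2(q^i)$ with fixed $q$, so their consecutive lengths have a
bounded ratio.  Thus there are absolute constants $w_0$, $\ell_0$, $M_0$,
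and $c>0$ with the following property.  For every $M\ge M_0$, some
$(w_0,\ell_0)$-bounded code of length at most $M$ encodes at least $cM$
qubits with distance at least $cM$.

Take $M=\Upsilon/\Delta^2$.  For \emph{every} erasable set with
$M_0\Delta^2\le\Upsilon\le d/(4w)$ we have $\delta\ge d/2\ge\Upsilon$, and
hence
\begin{equation}
  \label{eq:linear}
  \kappa\ge c\Upsilon/\Delta^2,\qquad d'\ge c\Upsilon/\Delta^2.
\end{equation}
Once $c\Upsilon/\Delta^2>w$, Statement~\ref{th:upper} also applies, and we
obtain Eq.~(\ref{eq:main}).  The original code need not be CSS, and no
expansion or redundancy of its checks is required.

\subsection{Defect codes with bounded-weight stabilizer generators}
For a general set $A$, the center $\cS_B$ may need heavy generators.  In
Statement~\ref{th:main} these are products of light gauge operators, as
happens for surface codes with missing qubits\cite{Auger}.  If we are free
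to choose $A$, they can be avoided, and the defect can take up a finite
fraction of the block.  Here we assume that $\cS$ has no elements of weight
one.  Qubits that carry such elements are decoupled and can be discarded.
\begin{statement}
  \label{th:ldpc}
  Take any $(w_0,\ell_0)$-bounded $[[m,\kappa,d_0]]$ code with
  $m\le n/\Delta^2$.  There is a defect with $|A|=\Upsilon=m$ whose defect
  code is a $(w',\ell')$-bounded stabilizer code with the parameters
  \begin{equation}
    \label{eq:ldpc}
    [[\,n-m,\;k+\kappa,\;d'\ge\min(d_0,d/2)\,]].
  \end{equation}
  Every element of $\cF\setminus\cS'$ has weight at least $d_0$.
\end{statement}
With a good auxiliary code, $\kappa$ and $d_0$ are both $\Theta(|A|)$.  The
gauge-fixed group $\cF$ then has a gap in its generator weights of the
largest possible order.  All but $\kappa$ generators have bounded weight,
while the remaining ones, however chosen, have weight $\Omega(|A|)$.  For
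example, any qHP family with $d=\Theta(n^{1/2})$ admits $\Theta(n)$
additional qubits while it remains LDPC and keeps at least half of its
distance.

The nature of these qubits should be kept in mind.  A constant-depth
Clifford circuit maps the selected pairs to single qubits, and thus
separates the auxiliary code from the rest.  The protection of the new
qubits comes from the new checks, which in general connect distant parts
of the original graph.  This is why Eq.~(\ref{eq:ldpc}), applied to a
surface code, does not contradict the bounds of Ref.~\onlinecite{BPT}.

\subsection{Defects created by single-qubit measurements}
\label{sec:xbasis}
In an $X$-basis defect there is no freedom to design the gauge.  The new
logical $Z$ operators must be found among the original stabilizers, and
they must not be products of light stabilizers supported in $B$.  LSP
ensure this by an expansion assumption.  We show that a large distance is
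already enough.

A \emph{circuit} of a binary code is a non-zero codeword whose support
contains the support of no other non-zero codeword.  We identify a circuit
with its support.
\begin{statement}
  \label{th:circuit}
  Consider a code $\css(P,Q)$, a set $R\subseteq V$, and an integer $t>w$
  such that
  \begin{equation}
    \label{eq:circuit-condition}
    d>2wt^2+4\Delta|R|.
  \end{equation}
  Then $\cC_Q$ has a circuit $c$ disjoint from $R$, with $t\le\wgt(c)<2t$.
\end{statement}
If there were no such circuit, a theorem of Seymour on
matroids\cite{DOO,DKO} would let us split $V$ recursively into weakly
entangled parts.  By Statement~\ref{th:boundary}(\textbf{a}), all these
parts, and finally $V$ itself, would be erasable.  This last step is
modeled on the treewidth bound of Baspin and Krishna\cite{BK}.

We now pick many separated circuits and let $A$ consist of their neighbors.
After the measurement, each circuit is a heavy stabilizer that cannot be
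decomposed.  A classical code on the set of circuits then provides the $X$
distance, as in a generalized Shor code.
\begin{statement}
  \label{th:xbasis}
  {\rm(\textbf{a})} For any code $\css(P,Q)$ and any integers $t>w$ and
  $m\ge10t$ with $10\Delta^2mt\le d$, there is an $X$-basis defect with
  \begin{equation}
    \label{eq:xbasis}
    |A|\le2\Delta mt,\qquad\kappa\ge m/2,\qquad d'\ge t.
  \end{equation}
  {\rm(\textbf{b})} If all columns of $Q$ have weight at most two, every
  $X$-basis defect with $d'\ge t>w$ satisfies $\kappa t\le2w|A|$.
\end{statement}
For large $d$, choose $t=\lfloor d^{1/2}/(10\Delta)\rfloor$ and $m=10t$.  This
gives $\kappa\ge5t$ and $d'\ge t$.  For qHP codes with $d=\Theta(n^{1/2})$ both
are $\Omega(n^{1/4})$, and for good codes both are $\Omega(n^{1/2})$.

In the whole range of part (\textbf{a}) we have $\kappa t\ge|A|/(4\Delta)$.
Part (\textbf{b}) applies to all surface codes, including the finite-rate
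hyperbolic ones.  It shows that no better trade-off between $\kappa$, $t$,
and $|A|$ can hold for all codes, up to a constant factor.  Note that the codes
in part (\textbf{a}) may retain heavy $Z$-type generators, which is also
allowed in Ref.~\onlinecite{LSP}.

\section{Capacity and topological entanglement entropy}
\label{sec:tee}
For a CSS code, LSP define $\gamma=\Pi-\Upsilon$, where the perimeter $\Pi$
is the number of rows of $Q$ that meet both $A$ and $B$.  As they point out,
this depends on the choice of generators.  To avoid this, for a group $\cW$
let $\cW^{<t}$ be the subgroup generated by \emph{all} its elements of weight
less than $t$, and set
\begin{equation}
  \label{eq:gamma}
  \gamma_t(\cW)=\dim\cW-\dim\cW^{<t},\qquad\gamma_t\equiv\gamma_t(\cS_B).
\end{equation}
The number $\gamma_t$ counts the independent constraints on the state of $B$
that cannot be inferred from stabilizers of weight less than $t$.  It depends
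only on the code, the cut, and the scale $t$.  Together with $\Upsilon$, it
determines the capacity of a defect.
\begin{statement}
  \label{th:capacity}
  Let $A$ be erasable, let $t$ be an integer with $w<t\le\delta$, and set
  \begin{equation}
    \label{eq:r}
    r=\left\lceil t\log_2\left[9\Delta(1+2w\Upsilon/t)\right]\right\rceil.
  \end{equation}
  Consider defect codes on $A$ with $d'\ge t$.  {\rm(\textbf{a})} If
  $r\le\Upsilon$, the largest possible number of additional qubits satisfies
  \begin{equation}
    \label{eq:capacity}
    \Upsilon+\gamma_t-r\le\kappa_{\max}\le\Upsilon+\gamma_t.
  \end{equation}
  {\rm(\textbf{b})} If the group $\cF$ is prescribed, then
  $\gamma_t(\cF)-r\le\kappa_{\max}\le\gamma_t(\cF)$.  For a CSS code,
  $\gamma_t(\cF_X)\le\gamma$.
\end{statement}
The lower bounds use a Gilbert-Varshamov argument and do not give sparse
checks.  Errors are counted by connected clusters, as in
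Ref.~\onlinecite{KovalevPryadko}, which makes $r$ independent of $n$ and of
$|A|$.  Since $r/\Upsilon\to0$ as $t/\Upsilon\to0$, Eq.~(\ref{eq:capacity})
gives the capacity with its leading coefficient.

Part (\textbf{b}) recovers the LSP inequality $\kappa\le\gamma$ for $X$-basis
defects, and adds a converse.  The inequality does not extend to other gauges.
In a large toric code, let $A$ be the set of all edges of a $p\times p$ block of
plaquettes.  Then $\Pi=4p$ and $\Upsilon=4p-1$, so $\gamma=1$.  Yet, by
Eq.~(\ref{eq:linear}), this hole can carry $\Theta(p)$ qubits with distance
$\Theta(p)$.

How large can $\gamma_t$ be?  In every CSS code, the sets in
Statement~\ref{th:xbasis}(\textbf{a}) have $\gamma_t=\Omega(|A|/t)$, for scales
$t$ up to $\Theta(d^{1/2})$.  Without the CSS assumption we have a weaker bound,
which is non-trivial up to $t=\Theta(\log d)$.
\begin{statement}
  \label{th:noncss}
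  For any integer $t$ with $2\le t\le d$, there is an erasable set with
  $\gamma_t\ge d/\Delta^{t-1}-1$.
\end{statement}

Finally, $\gamma_t$ can be extensive at a scale linear in $n$.  Take a good code
$\css(P_0,Q_0)$ with the parameters $[[n_0,k_0,d_0]]$, and add a set $A$ with one
qubit for each row of $P_0$.  The matrices $P=(P_0\,|\,I)$ and $Q=(I\,|\,P_0^T)$
define a stabilizer state, the cluster state of Ref.~\onlinecite{Bolt} in CSS
form.  Its stabilizers supported outside $A$ are the $Z$-type operators in
$\cC_{P_0}^\perp$.  Hence $\gamma_t=k_0=\Theta(|A|)$ for all $w_0<t\le d_0$.
Placing this state next to a good code of comparable length gives a finite-rate
family with an extensive $\gamma$ and a linear gap in the generator weights of
$\cS_B$, as asked for in Ref.~\onlinecite{LSP}.  However, the cluster state can
be prepared in constant depth.  Like the usual TEE\cite{WDC}, $\gamma_t$ can
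therefore have contributions that do not come from topological order.

\section{Conclusions}
We have shown that every quantum LDPC stabilizer code with a large distance can
host defects that carry many well-protected qubits.  For an erasable set with
entropy $\Upsilon\le d/(4w)$, both the number of added qubits and the distance
can be of order $\Upsilon$, and this is optimal.  With a suitable choice of the
set, the defect code is itself an LDPC stabilizer code.  In the CSS case,
single-qubit measurements alone give $\Omega(d^{1/2})$ qubits with distance
$\Omega(d^{1/2})$.

The capacity of a defect has two parts.  One is the entanglement entropy, which
becomes available when the gauge can be chosen freely.  The other is the number
$\gamma_t$ of stabilizer generators outside the defect that are necessarily
heavy.

Several questions remain open.  First, we do not know whether single-qubit
measurements can always give a distance linear in $d$, or a defect code with
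bounded-weight checks.  Our argument for such measurements also does not cover
non-CSS codes.

Second, the results are asymptotic, and the constants are small.  Codes of
practical size would need a more careful choice of the gauge qubits and of the
auxiliary code.

Third, we have only considered code parameters.  We have not analyzed how to
create these defects with noisy measurements, or which gates can be performed by
deforming them.

\appendix
\section{Proofs of the statements}
\label{sec:proofs}
We use three elementary facts about an erasable set $A$.  First, by
Eq.~(\ref{eq:duality}), a vector $e$ on $B$ that commutes with $\cS_B$ equals
$f[B]$ for some $f\in\cN$.  If $\wgt(e)<\delta$, then $f\in\cS$.  Thus
\begin{equation}
  \label{eq:key}
  e\perp\cS_B\ \text{ and }\ \wgt(e)<\delta\quad\Longrightarrow\quad e\in\cG.
\end{equation}
Second, elements of $\cF\setminus\cS'$ are logical operators of the defect code,
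so
\begin{equation}
  \label{eq:light}
  d'\ge t\quad\Longrightarrow\quad\cF^{<t}\subseteq\cS'.
\end{equation}
Third, for a binary code $\cC$ on $V$ define
\begin{equation}
  \label{eq:lambda}
  \lambda_{\cC}(U)=\dim\cC[U]-\dim\cC_U=\dim\cC-\dim\cC_U-\dim\cC_{V\setminus U}.
\end{equation}
In a CSS code, the $X$ and $Z$ parts of $\cG/\cS_B$ are paired non-degenerately,
so each has dimension $\Upsilon$.  Therefore $\Upsilon(A)=\lambda_{\cC_Q}(A)$.

\begin{proof}[Proof of Statement \ref{th:boundary}]
  (\textbf{a}) The checks span $\cS/(\cS_A+\cS_B)$, which has dimension
  $2\Upsilon$.  Choose $2\Upsilon$ checks that form a basis, and let $J$ be the
  union of their supports in $B$.  For a logical operator $L$, the vector $L[A]$
  commutes with $\cS_A=\cN_A$.  By Eq.~(\ref{eq:duality}), $L[A]=s[A]$ for some
  $s\in\cS$.  Adding an element of $\cS_B$, we can take $s$ to be a sum of an
  element of $\cS_A$ and some of the chosen checks.  Then $L+s=L[B]+s[B]$, and
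  $s[B]$ is supported in $J$.

  (\textbf{b}) The symmetric matrix $\langle g[B],h[B]\rangle$, indexed by checks,
  has rank $2\Upsilon$.  Its non-zero columns correspond to the active checks, so
  there are at least $2\Upsilon$ of these.  Choose $2\Upsilon$ rows that span the
  row space.  Every non-zero column has a non-zero entry in one of them, and each
  row has fewer than $\Delta$ non-zero entries.  This gives the upper bound.
\end{proof}

\begin{proof}[Proof of Statement \ref{th:upper}]
  If a check $g$ is not active, $g[B]$ lies in the center $\cS_B\subseteq\cF$ and
  has weight at most $w$.  By Eq.~(\ref{eq:light}), the span $\cK_0$ of such
  vectors lies in $\cS'$.  The quotient $\cG/\cK_0$ is spanned by the punctured
  active checks, so $\kappa\le\dim(\cG/\cK_0)\le2\Delta\Upsilon$.  For the same
  reason, any $f\in\cF\setminus\cS'$ is equal modulo $\cK_0$ to a vector supported
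  in $\partial$.  That vector is a logical operator of the defect code, so
  $d'\le|\partial|$.
\end{proof}

\begin{proof}[Proof of Statement \ref{th:main}]
  We choose pairs of checks $(g_j,h_j)$, $j=1,\ldots,m$, one at a time.  Let $g_j$
  be an active check at distance at least three from all checks chosen earlier.
  It exists, because at most $2\Delta^2(m-1)<2\Upsilon$ checks are excluded.  Let
  $h_j$ be a check such that $u_j=g_j[B]$ and $v_j=h_j[B]$ anticommute.  It is
  adjacent to $g_j$, so it is at distance at least two from the earlier checks.
  Thus different pairs have disjoint supports.

  Let $X_j$ and $Z_j$ be the Pauli operators of the auxiliary code.  Define linear
  maps $\iota$ and $\pi$ by
  \begin{equation}
    \iota(X_j)=u_j,\qquad\iota(Z_j)=v_j,\qquad
    \pi(e)=\sum_{j=1}^m\bigl(\langle e,v_j\rangle X_j+\langle e,u_j\rangle Z_j\bigr).
  \end{equation}
  Then $\pi\iota$ is the identity, and
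  $\langle e,\iota(f)\rangle=\langle\pi(e),f\rangle$.  Since the supports are
  disjoint,
  \begin{equation}
    \label{eq:contraction}
    \wgt(\pi(e))\le\wgt(e).
  \end{equation}
  The group $\cG$ is the direct sum of the image of $\iota$ and of
  $\cG_1=\cG\cap\ker\pi$.  The two summands commute, and the first has a trivial
  center, so the center of $\cG_1$ is $\cS_B$.

  Let $\cS_0$ be the auxiliary stabilizer group.  Consider the subsystem code with
  the gauge group $\cG'=\iota(\cS_0)+\cG_1$ and the center $\iota(\cS_0)+\cS_B$.
  Suppose $e$ commutes with this center and $\wgt(e)<\min(d_0,\delta)$.  By
  Eq.~(\ref{eq:key}), $e\in\cG$, so $e+\iota\pi(e)\in\cG_1$.  The operator $\pi(e)$
  commutes with $\cS_0$, and by Eq.~(\ref{eq:contraction}) its weight is below
  $d_0$.  Hence $\pi(e)\in\cS_0$ and $e\in\cG'$.  This proves the distance bound for
  the subsystem code.

  Let $\cF_1$ be a maximal Abelian subgroup of $\cG_1$.  Extend $\cS_0$ to an Abelian
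  group $\cF_0$ of dimension $m$, and set
  \begin{equation}
    \cF=\iota(\cF_0)+\cF_1,\qquad\cS'=\iota(\cS_0)+\cF_1.
  \end{equation}
  Then $\cF$ is maximal Abelian in $\cG$, and $\cS'$ has codimension $\kappa$ in
  $\cF$.  Also, $\cS'$ is maximal Abelian in $\cG'$, so the two codes have the same
  number of logical qubits.  A vector of weight below $\min(d_0,\delta)$ that commutes
  with $\cS'$ lies in $\cG'$, and hence in $\cS'$.  Together with
  Statement~\ref{th:boundary}(\textbf{a}), this gives Eq.~(\ref{eq:main-distance}).

  It remains to bound the generators of $\cG'$.  The images of the auxiliary checks
  have weight at most $2ww_0$, and at most $\ell_0$ of them act on any qubit.  The
  group $\cG_1$ is generated by the vectors $g[B]+\iota\pi(g[B])$, where $g$ is a check.
  By Eq.~(\ref{eq:contraction}), their weights are at most $w+2w^2\le3w^2$.  Such a vector
  acts on a qubit only if $g$ acts on that qubit or meets the pair containing it.  There
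  are at most $\ell+2w\ell\le3\Delta$ such checks.
\end{proof}

\begin{proof}[Proof of Statement \ref{th:ldpc}]
  Since $m\le n/\Delta^2$, we can greedily choose a set $A=\{q_1,\ldots,q_m\}$ of qubits at
  pairwise distances at least three.  For each $j$ there are checks $g_j$ and $h_j$ whose
  restrictions to $q_j$ anticommute.  Otherwise some single-qubit operator would commute
  with all checks, whereas $d\ge2$ and $\cS$ has no elements of weight one.  These two
  checks meet $A$ only at $q_j$.  Therefore $u_j=g_j[B]$ and $v_j=h_j[B]$ anticommute, and
  different pairs have disjoint supports.

  If $L\in\cN$ acts on $q_j$, it anticommutes there with $g_j$ or with $h_j$.  It must then
  also act on the support of $u_j$ or $v_j$.  Thus $\wgt(L[A])\le\wgt(L[B])$.  It follows
  that $A$ is erasable and $\delta\ge d/2$.

  Now repeat the previous proof with these pairs.  We have $\cS_B\subseteq\cG_1$ and
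  $\dim\cG_1=\dim\cS_B+2\Upsilon-2m$.  As $\Upsilon\le|A|=m$, this forces $\Upsilon=m$ and
  $\cG_1=\cS_B$.  Hence $\cS'=\cG'$, which has the required generators.  Finally, if
  $f\in\cF\setminus\cS'$, then $\pi(f)\in\cF_0\setminus\cS_0$, and
  Eq.~(\ref{eq:contraction}) gives $\wgt(f)\ge d_0$.
\end{proof}

\begin{proof}[Proof of Statement \ref{th:circuit}]
  We need two results on matroids.
  \begin{itemize}
  \item[(M1)] If in a matroid the symmetric difference of any two distinct circuits
    contains a circuit, then the symmetric difference of any set of circuits is a disjoint
    union of circuits (Ref.~\onlinecite{Oxley}, Theorem 9.1.2).
  \item[(M2)] If $c$ is a largest circuit of a connected matroid, then after contracting $c$
    all circuits have fewer than $|c|$ elements (Seymour; see
    Refs.~\onlinecite{DOO,DKO}).
  \end{itemize}
  The circuits of a binary code define a matroid.  It is connected if the code is not a
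  direct sum of codes on two non-empty disjoint sets of coordinates.  Contracting $c$ means
  dropping the coordinates in $c$ from all codewords.

  \emph{Step 1.}  A \emph{splitting} of a set is a rooted binary tree of subsets, with the
  whole set at the root and single elements at the leaves, such that each inner node is the
  disjoint union of its two children.  We claim that if all circuits of a binary code $\cC$
  have weight at most $p$, its coordinates have a splitting with
  $\lambda_{\cC}(U)\le p(p+1)/2$ at every node $U$.  This is a standard consequence of
  (M2)\cite{DKO}, which we prove by induction on $p$.

  For $p=0$ the code is zero and $\lambda_{\cC}=0$.  The function $\lambda$ is additive over
  direct sums and vanishes on unions of connected components.  Splittings of the components
  can thus be joined in any order, and we may assume that $\cC$ is connected and non-zero.
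  Let $c$ be a largest circuit, and let $\cC'$ be the code with the coordinates in $c$
  dropped.  By (M2) and induction, there is a splitting with $\lambda_{\cC'}\le p(p-1)/2$.
  For $U$ disjoint from $c$, we have $\cC'[U]=\cC[U]$ and $\dim\cC'_U\le\dim\cC_U+p$.  Hence
  $\lambda_{\cC}(U)\le\lambda_{\cC'}(U)+p$.  Now attach the elements of $c$ at the root, one
  at a time.  Each new node is a single element or has a complement of size at most $p$, so
  $\lambda_{\cC}\le p$ there.  This proves the claim.

  \emph{Step 2.}  Suppose that the required circuit does not exist.  Call a circuit of
  $\cC_Q$ \emph{short} if it avoids $R$ and has weight below $t$.  Any codeword is a disjoint
  union of circuits.  The sum of two distinct short circuits avoids $R$ and has weight below
  $2t$, so by our assumption it is a non-empty disjoint union of short circuits.  The short
  circuits therefore satisfy the circuit elimination axiom, and they define a matroid to
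  which (M1) applies.  Consequently, all circuits of their span $\cC^\circ$ are short.

  As $t>w$, every row of $Q$ that avoids $R$ lies in $\cC^\circ$.  Thus $\cC^\circ$ has
  codimension at most $\ell|R|$ in $\cC_Q$.  By the second form of Eq.~(\ref{eq:lambda}),
  $\lambda_{\cC_Q}\le\lambda_{\cC^\circ}+\ell|R|$.  Step 1 with $p=t-1$ now gives a splitting
  of $V$ with
  \begin{equation}
    \lambda_{\cC_Q}(U)\le\mu\equiv t^2/2+\ell|R|
  \end{equation}
  at every node.  Condition (\ref{eq:circuit-condition}) reads $d>4w\mu$.

  \emph{Step 3.}  The leaves are erasable since $d\ge2$.  Let $U_1$ and $U_2$ be erasable
  children of a node, so that $\Upsilon(U_i)=\lambda_{\cC_Q}(U_i)\le\mu$.  Let $J_1$ and $J_2$
  be the corresponding sets from Statement~\ref{th:boundary}(\textbf{a}).  A logical operator
  supported in $U_1\cup U_2$ is equivalent to one supported in $U_2\cup J_1$, and this in turn
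  to one supported in $J_1\cup J_2$.  That is impossible, as $|J_1\cup J_2|\le4w\mu<d$.  Hence
  $U_1\cup U_2$ is erasable.  By induction $V$ is erasable, which contradicts $k\ge1$.
\end{proof}

\begin{proof}[Proof of Statement \ref{th:xbasis}]
  (\textbf{a}) Use Statement~\ref{th:circuit} to choose circuits $c_1,\ldots,c_m$ in turn.  Each
  time, let $R$ consist of the earlier circuits and all qubits adjacent to them.  Then
  $|R|<2\Delta mt$, so $2wt^2+4\Delta|R|<10\Delta^2mt\le d$, as required.  The circuits are disjoint
  and mutually non-adjacent.  Let $A$ be the set of qubits that are adjacent to a circuit but lie in
  none of them.  Then $|A|\le2\Delta mt\le d/5$, so $A$ is erasable and $\delta\ge4d/5\ge t$.

  Take any $z\in(\cC_Q)_B$.  A row of $P$ that meets $c_j$ is supported in $c_j\cup A$, so $z[c_j]$ is
  orthogonal to all rows of $P$.  Its weight is below $d$, so it lies in $\cC_Q$.  Since $c_j$ is a
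  circuit, $z[c_j]=\sigma_j(z)\,c_j$ with $\sigma_j(z)\in\mathbb{F}_2$.  This defines a linear map
  $\sigma:(\cC_Q)_B\to\mathbb{F}_2^m$, which sends $c_j$ to the $j$th unit vector and is thus
  surjective.

  Since $t\le m/10$, the Gilbert-Varshamov bound\cite{MS} gives a binary linear code $\mathcal{D}$ of
  length $m$, distance at least $t$, and dimension $\kappa\ge[1-H_2(1/10)]\,m\ge m/2$.  Here $H_2$ is the
  binary entropy.  Let $\cS'$ have the $X$ part $\cC_P[B]$ and the $Z$ part
  $\sigma^{-1}(\mathcal{D}^\perp)$.  Its codimension in $\cF_X$ is $\kappa$.

  Let $z$ be a $Z$-type vector on $B$ of weight below $t$ that commutes with $\cS'$.  It is orthogonal to
  the rows of $P$ and has weight below $d$, so $z\in(\cC_Q)_B$.  Each $c_j$ has weight at least $t$, so
  $\sigma(z)=0$ and $z\in\cS'$.

  Let $x$ be an $X$-type vector on $B$ of weight below $t$ that commutes with $\cS'$.  For every
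  $y\in\mathcal{D}^\perp$, the vector $\sum_jy_jc_j$ lies in $\cS'$.  Hence
  $(x\cdot c_1,\ldots,x\cdot c_m)\in\mathcal{D}$.  The circuits are disjoint, so this codeword has weight
  below $t$ and must be zero.  The circuits and $\ker\sigma$ together span $(\cC_Q)_B$, so $x$ commutes
  with all of $\cS_B$.  By Eq.~(\ref{eq:key}), $x\in\cC_P[B]\subseteq\cS'$.  Thus $d'\ge t$.

  (\textbf{b}) At most $2|A|$ rows of $Q$ meet $A$.  Link two of them if they share a qubit of $A$, and
  consider the connected clusters.  A sum of rows that vanishes on $A$ contains either all or none of the
  rows in each cluster.  Different clusters have disjoint supports in $A$, so each cluster sum that is used
  vanishes on $A$ by itself.  Thus $\cF_X$ is generated by vectors of weight at most $w$ and by some of the
  cluster sums.  The cluster sums have total weight at most $2w|A|$, so at most $2w|A|/t$ of them have weight
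  $t$ or more.  Equation (\ref{eq:light}) completes the proof.
\end{proof}

\begin{proof}[Proof of Statement \ref{th:capacity}]
  Let $\cK=\cS_B^{<t}$.  By Eq.~(\ref{eq:light}), $\cK\subseteq\cF^{<t}\subseteq\cS'$.  Since
  $\dim\cF=\dim\cK+\gamma_t+\Upsilon$, both upper bounds on $\kappa_{\max}$ follow.

  For the lower bounds, let $\mathcal{E}$ be the set of vectors on $B$ of weight below $t$ such that each
  connected component of the support meets $\partial$.  Suppose a vector $e$ on $B$ has weight below $t$ and
  commutes with $\cK$.  Let $e_0$ be its restriction to a component that misses $\partial$.  No active check
  meets $e_0$.  If an inactive check $g$ meets $e_0$, it meets no other component, and $g[B]\in\cK$, so it
  commutes with $e_0$.  Thus $e_0\in\cN$, and $\wgt(e_0)<t\le d$ gives $e_0\in\cK$.  Therefore $e$ is equal
  modulo $\cK$ to an element of $\mathcal{E}$.  For an Abelian group $\cS'\supseteq\cK$, it is then enough to
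  check that each element of $\mathcal{E}$ that commutes with $\cS'$ belongs to $\cS'$.

  To count $\mathcal{E}$, explore a support as follows.  List the qubits of $\partial$ in a fixed order and
  examine them one by one.  Whenever a qubit is in the support, append its unlisted neighbors in a fixed order.
  The list has at most $N=\Delta(2w\Upsilon+t)$ entries, and the positions of the positive answers determine the
  support.  Hence
  \begin{equation}
    \label{eq:count}
    |\mathcal{E}|\le\sum_{i<t}3^i\binom{N}{i}\le(3\mathrm{e}N/t)^t<2^r.
  \end{equation}

  (\textbf{a}) Write $\cG=\cS_B\oplus\mathcal{H}$, where $\mathcal{H}$ is a symplectic space of dimension
  $2\Upsilon$.  Choose $(h_1,\ldots,h_r)$ uniformly among the linearly independent commuting $r$-tuples in
  $\mathcal{H}$.  Independently, choose uniformly random $s_1,\ldots,s_r\in\cS_B$.  Let $\cS'$ be generated by $\cK$
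  and the vectors $h_j+s_j$.  It is Abelian, and its codimension in any maximal Abelian subgroup of $\cG$ that
  contains it is $\Upsilon+\gamma_t-r$.

  Fix $e\in\mathcal{E}\setminus\cK$.  If $e$ does not commute with $\cS_B$, the bits $\langle e,h_j+s_j\rangle$ are
  independent and uniform, so they all vanish with probability $2^{-r}$.  Otherwise $e\in\cG$ by
  Eq.~(\ref{eq:key}).  As $e$ has weight below $t$ and is not in $\cK$, it is not in $\cS_B$, and its component in
  $\mathcal{H}$ is non-zero.  The symplectic group acts transitively on non-zero vectors, so $e$ commutes with all
  $h_j$ with probability $(2^{2\Upsilon-r}-1)/(2^{2\Upsilon}-1)\le2^{-r}$.  By Eq.~(\ref{eq:count}) and the union
  bound, for some choice no element of $\mathcal{E}\setminus\cK$ commutes with $\cS'$.  For that choice, $d'\ge t$.

  (\textbf{b}) Let $\cS'$ be generated by $\cF^{<t}$ and $r$ independent uniformly random elements of $\cF$.  Its
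  codimension is at least $\gamma_t(\cF)-r$.  If $e\in\mathcal{E}$ commutes with $\cF$, then $e\in\cG$ by
  Eq.~(\ref{eq:key}), and $e\in\cF^{<t}$ because $\cF$ is maximal.  Any other $e\in\mathcal{E}$ commutes with $\cS'$
  with probability at most $2^{-r}$.  The union bound again gives a choice with $d'\ge t$.

  Finally, let $\cC_1$ be the span of the rows of $Q$ supported in $B$.  The $X$ part of $\cF_X$ is generated by
  vectors of weight at most $w$, so $\gamma_t(\cF_X)\le\dim(\cC_Q)_B-\dim\cC_1$.  The quotient of $\cC_Q$ by
  $(\cC_Q)_A+\cC_1$ has dimension $\Upsilon+\dim(\cC_Q)_B-\dim\cC_1$, and it is spanned by the $\Pi$ rows that cross
  the cut.  Hence $\gamma_t(\cF_X)\le\Pi-\Upsilon=\gamma$.
\end{proof}

\begin{proof}[Proof of Statement \ref{th:noncss}]
  Let $L$ be a logical operator of weight $d$.  Greedily choose a set $T\subseteq\supp L$ of at least
  $d/\Delta^{t-1}$ qubits at pairwise distances at least $t$.  The set $A=\supp L\setminus T$ has fewer than $d$
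  qubits, so it is erasable.  Define $\tau:\cS_B\to\mathbb{F}_2^T$ by $\tau_q(s)=\langle s,L[\{q\}]\rangle$.  Since $s$
  commutes with $L$ and vanishes on $A$, the vector $\tau(s)$ has even weight.

  If $\wgt(s)<t$, each connected component of $s$ commutes with all checks and so lies in $\cS_B$.  It contains at most
  one qubit of $T$, and by parity its image under $\tau$ is zero.  Thus $\tau$ vanishes on $\cS_B^{<t}$.

  It remains to show that the image of $\tau$ contains all vectors of even weight.  Otherwise there is a non-empty
  proper subset $T_1\subset T$ such that $L[T_1]$ commutes with $\cS_B$.  By Eq.~(\ref{eq:duality}), $L[T_1]=f[B]$ for
  some $f\in\cN$.  Both $f$ and $f+L$ are supported on proper subsets of $\supp L$, so both lie in $\cS$.  This
  contradicts $L\notin\cS$.  Hence $\gamma_t\ge|T|-1$.
\end{proof}

\end{document}
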